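# Optimal Laser Cooling of Molecules with a Fixed Number of Spontaneous Emissions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a molecular gas can be cooled in a given time when each molecule may emit only $s$ photons spontaneously. We derive a closed-form limit on the fraction of a thermal gas collected in a small momentum cell. It holds for arbitrary laser fields and traps. We then construct a cooling process which attains this limit, for every $s$, when the compression is large and the pulses are strong. The process uses three internal states and plane waves. The entropy leaves through the emission times of the photons, and the recoil is neutralized by storing the molecule in a momentum comb. A single emission therefore suffices to cool an unconfined gas in three dimensions to any width, including widths below the recoil momentum. In $d$ dimensions the optimal final temperature falls with time as $t^{-2s/d}$. For finite pulses, we estimate that a comb-shaped velocity selection shortens the one-dimensional scheme of Ooi, Marzlin and Audretsch from 33 ms to 3.7 ms.

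## I. Introduction

Conventional laser cooling scatters thousands of photons per particle. It has been extended to molecules with nearly closed transitions [1], recently including an asymmetric top [2]. Most molecules, however, leave the optical cycle after a few emissions. For them the number of spontaneous photons is the scarce resource.

Ooi, Marzlin and Audretsch [3] proposed to cool with one emission per molecule. Narrow velocity slices are selected, decelerated coherently and accumulated one after another. They estimated 33 ms for cooling one dimension from 1 K to a few recoil momenta. Later schemes move the whole distribution past a fixed selection window [4–6]. These are also one-dimensional and do not pass the recoil limit. Single-photon cooling in traps [7] works in position space. Interferometric and algorithmic methods [8–10] remove up to about one bit per optical pumping step, so their photon number grows with the logarithm of the compression. Dark-state methods [11] pass the recoil limit at the price of many emissions.

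Less is known about what is possible in principle. Without emission, the largest eigenvalue of the density matrix cannot grow [12]. Time-optimal cooling under fast control has been solved for systems of two to four levels [13,14], and general relations between time, cost and error are known [15]. To our knowledge, the optimum for a gas with a limited number of emissions has not been determined.

In this work we find that optimum, including its constant, and give a process which reaches it. Section II states the results and explains the concept. Section III specifies the molecules and their preparation, and Section IV gives numerical estimates. The limit is proved in Section V and the process is constructed in Section VI. Sections VII and VIII discuss the entropy, open transitions and the range of validity.

## II. Cooling Concept

Consider molecules of mass $M$ in a ground state $|g\rangle$, with momentum distribution proportional to $e^{-p^2/\sigma^2}$ in $d=1,2$ or $3$ dimensions. Here $\sigma^2=2Mk_BT$. An excited state $|e\rangle$ decays to $|g\rangle$ at the rate $\Gamma$. Decay to other states is included in Section VIII.

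The *target* is the state $|g\rangle$ with momentum in a cube of side $b$ around zero. The *yield* is the probability of being in the target at time $t$. The required *compression* is

$$G=(\sqrt{\pi}\,\sigma/b)^d. \tag{1}$$

We write $a!$ also for Euler's extension of the factorial, and define

$$F_a(x)=\frac{1}{(a-1)!}\int_0^x u^{a-1}e^{-u}\,du .$$

For an integer $s\ge1$, let $\xi$ and $\eta_s$ be given by

$$\boxed{\ \frac{(\Gamma t)^s}{s!}=G\,\frac{\xi^{\,s+d/2}}{(s+d/2)!},\qquad \eta_s=F_{s+d/2}(\xi).\ } \tag{2}$$

*Result 1 (limit).* For any time-dependent Hamiltonian, the probability of reaching the target with exactly $s$ emissions is at most $\eta_s$. The probability of reaching it with fewer emissions is at most

$$\frac1G\sum_{j=0}^{s-1}\frac{(\Gamma t)^j}{j!}, \tag{3}$$

which is of order $G^{-1/s}$ at fixed $\xi$.

*Result 2 (attainment).* Fix $s$, $d$, $\xi$ and $\epsilon>0$. For all sufficiently large $G$, and any ratio of $b$ to the recoil momentum $\hbar k$, there is a sequence of plane-wave pulses with the following properties. It lasts at most the time $t$ of Eq. (2). It brings a molecule to the target with exactly $s$ emissions with probability at least $\eta_s-\epsilon$. The probability of more than $s$ emissions is below $\epsilon$. No upper limit is imposed on the Rabi frequencies.

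Thus $\eta_s$ is the optimal yield at large compression. At fixed yield, the final temperature scales as $b^2\propto t^{-2s/d}$.

The process repeats a short cycle of three steps. In the *first step*, chosen momentum classes are excited and displaced. In the *second step*, they may decay, and those which do so merge with another class. In the *third step*, the molecules which have not decayed are returned to their places. Each class has its own timetable, so the emission times record where a molecule started.

Equation (2) then has a simple meaning. In units of $1/\Gamma$, the possible emission times fill a volume $(\Gamma t)^s/s!$. They must distinguish the initial momenta, and also the $s$ random waiting times $u_i$ spent in $|e\rangle$. These variables have the weight $\exp(-p^2/\sigma^2-\sum_i u_i)$. The most probable set of a given volume is $p^2/\sigma^2+\sum_iu_i\le\xi$, and its volume and probability are those in Eq. (2). Section V shows that quantum coherence cannot improve on this count. Section VI shows that neither the recoil nor the scheduling spoils it.

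## III. Preparation of Initial Molecules

### A. Thermalized molecules and laser couplings

We treat a dilute homogeneous gas in a periodic box of side $X$. All momenta lie on the lattice of spacing $2\pi\hbar/X$, and sums over momenta become integrals for $X\to\infty$. Equations (2) and (3) refer to this limit. The target contains $W=(bX/2\pi\hbar)^d$ states. The initial state and the jump operators of the master equation are

$$\rho_0=|g\rangle\langle g|\otimes\sum_p\frac{e^{-p^2/\sigma^2}}{GW}|p\rangle\langle p|,\qquad L_\kappa=\sqrt{\Gamma_\kappa}\,e^{-i\kappa\cdot x}|g\rangle\langle e| . \tag{4}$$

Here $|\kappa|\le k$ and $\sum_\kappa\Gamma_\kappa=\Gamma$. The emission pattern is arbitrary. The fields are classical, depend only on the $d$ cooled coordinates, and are not conditioned on detected photons.

Result 1 needs no further assumption. For Result 2 we use a second stable state $|u\rangle$, which is initially empty and is not fed by the decay. A running wave couples $|g\rangle$ to $|e\rangle$. A far-detuned Raman pair couples $|g\rangle$ to $|u\rangle$, with a wavevector difference $q$, $|q|\le2k$, chosen through the beam directions. We use the rotating-wave approximation and neglect scattering from the Raman beams.

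### B. Momentum combs

Divide momentum space into cubic cells of side $b$, and write $p=\bar p+nb$ with $n\in\mathbb Z^d$ and $\bar p$ in the central cell. The motional states are then $|\bar p\rangle|n\rangle$, as in the modular representation of Zak [16]. For an integer $w\geq 2$, define the comb

$$|c\rangle=\sum_{n_1,\dots,n_d=1}^{w-1}\ \prod_{i=1}^d\sqrt{\frac2w}\,\sin\frac{\pi n_i}{w}\ |n\rangle . \tag{5}$$

A *register* is the subspace of states $|\bar p\rangle|c'\rangle$, where $|c'\rangle$ is a fixed translate of $|c\rangle$ and $\bar p$ is free. It has dimension $W$. Different registers occupy blocks separated by more than $2\nu$ cells, where $\nu=\lceil\hbar k/b\rceil$.

A recoil $-\hbar\kappa$ permutes the values of $\bar p$, say $\bar p\to\bar p'$, and shifts each $n_i$ by at most $\nu$. A shift by one cell changes $|c\rangle$ by $2\sin(\pi/2w)\le\pi/w$ in norm. On the span of all registers, $e^{-i\kappa\cdot x}$ therefore differs from the map

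$$|\bar p\rangle|c'\rangle\to|\bar p'\rangle|c'\rangle\quad\text{by at most}\quad\delta=d\pi\nu/w \tag{6}$$

in operator norm. With a wide comb, an emission leaves the molecule in its register, however small $b$ is.

This is the Lamb–Dicke effect [17] without a trap, since a momentum comb is an array of narrow peaks in position. Undoing the comb at the end plays the role of adiabatic release from an optical lattice [18].

## IV. Estimation of Cooling Parameters

We adopt the values of Ref. [3]: $M=100$ u, wavelength 300 nm, $T=1$ K and $\Gamma=10^7\,\mathrm{s^{-1}}$. Then $\sigma\approx1000\,\hbar k$.

### A. Shortest cooling times

The scheme of Ref. [3] addresses the molecules with $|p|\le\sigma$, which are 84% of a one-dimensional gas. For this yield, with $s=1$ and $b=2\hbar k$, we have $G=886$ and $\xi=2.6$. Equation (2) gives $t=0.28$ ms, more than a hundred times shorter than 33 ms. A width ten times smaller, well below the recoil, requires 2.8 ms.

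In three dimensions, $b=2\hbar k$ means $G=7.0\times10^8$. For a yield of one half we obtain:

| Emissions $s$ | $\xi$ | $t$ from Eq. (2) | Correction, Eq. (3) |
|---|---|---|---|
| 1 | 2.18 | 146 s | $10^{-9}$ |
| 2 | 3.17 | 8.3 ms | $10^{-4}$ |
| 3 | 4.17 | 0.37 ms | $10^{-2}$ |

With one emission on this transition, no scheme can perform this task in less than two minutes. A second emission lowers the limit by four orders of magnitude.

### B. Velocity selection with finite pulses

Part of the gain is available with the pulse durations of Ref. [3]. That scheme treats $N=1000$ slices of width $2\hbar k$. A selection takes $\tau_1=27\,\mu$s, and this time is inversely proportional to the selected width. An inversion by stimulated Raman adiabatic passage (STIRAP) transfers $2\hbar k$ in $\tau_2=10$ ns. An accumulation takes $\tau_3=1\,\mu$s.

Any scheme which resolves the slices by separate pulses, including that of Ref. [4], spends $N\tau_1=27$ ms on selection alone. For a continuous sweep with force $\hbar kf$, Jayich et al. [5] give $k_BT\ge2\pi\hbar f$. At $4\,\mu$K this corresponds to 24 ms.

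We instead select every $K$-th slice at once, which takes no longer than selecting one. To see this, let $a(\Delta)$ be the transfer amplitude of the single-slice pulse at Doppler shift $\Delta$, and let $\omega_b$ be the shift between neighboring slices. Each term of its Dyson series contains a phase $e^{i\Delta(t_1-t_2+t_3-\cdots)}$ with $\tau_1\ge t_1\ge t_2\ge\dots\ge0$. Hence $a$ is the Fourier transform of a function supported in $[0,\tau_1]$.

By Poisson's formula, $\sum_l a(\Delta+lK\omega_b)$ is then a polynomial in $e^{i\Delta\tau_K}$ of degree at most $\tau_1/\tau_K$, where $\tau_K=2\pi/K\omega_b$. Suppose that the terms with $l\ne0$ sum to at most $\epsilon$ in modulus for $|\Delta|\le K\omega_b/2$. After division by $1+\epsilon$, the polynomial is bounded by one and agrees with $a$ to within $2\epsilon$ on that interval.

The Shinnar–Le Roux theorem [19] states that a polynomial of degree $n$, bounded by one on the unit circle, is up to a phase the transfer amplitude of $n+1$ equally spaced instantaneous pulses. The required pulse train therefore exists and lasts at most $\tau_1$. Its flashes must cover the full Doppler width, which here means about 1 ns or less.

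### C. Deceleration and accumulation

One initial pulse, to which we allot $\tau_1$, places the two signs of momentum in different stable states. For each sign we apply $K$ pulse trains in turn. After each train, the selected slices are decelerated together by at most $N/2$ STIRAP inversions.

Whenever a slice reaches zero momentum, it is transferred to an empty state and pumped into the accumulation states. Its nearest populated neighbor is $K$ slices away, so this transfer takes only $\tau_1/K$. The total time is

$$t=(2K+1)\tau_1+N\left(\frac{\tau_1}{K}+\tau_3\right)+NK\tau_2 . \tag{7}$$

For $K=20$ this is $1.11+2.35+0.20\approx3.7$ ms. Each molecule undergoes the same number of inversions as in Ref. [3], emits one photon, and ends with the same width. Like the figure of 33 ms, Eq. (7) is an estimate which treats selection and inversion as perfect. Results 1 and 2 do not depend on it.

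## V. Modelling of the Cooling Effect

### A. Evolution at fixed photon number

We prove Result 1 in a more general form. Let the jump operators $L_\alpha$ be arbitrary, with $\sum L_\alpha^\dagger L_\alpha$ bounded and

$$\gamma=\Big\|\sum_\alpha L_\alpha L_\alpha^\dagger\Big\| .$$

Let the target be any projector $\Pi$ of rank $W$. For Eq. (4), $\gamma=\Gamma$. We pass to the interaction picture of the full Hamiltonian. The $L_\alpha$ then depend on time, but these norms do not change.

Define $E_j(\tau)$ so that $\mathrm{Tr}[\rho E_j(\tau)]$ is the probability that a molecule in state $\rho$ at time $t-\tau$ emits exactly $j$ more photons and ends in the target. Resolving the adjoint master equation by photon number gives

$$\frac{dE_j}{d\tau}=\sum_\alpha\Big(L_\alpha^\dagger E_{j-1}L_\alpha-\tfrac12\{L_\alpha^\dagger L_\alpha,E_j\}\Big), \tag{8}$$

with $E_{-1}=0$, $E_0(0)=\Pi$ and $E_j(0)=0$ for $j\ge1$. We have $0\le E_j\le1$. For $j\ge1$, $\|E_j\|<1$, because the probability of no emission is at least $\exp(-\tau\|\sum L_\alpha^\dagger L_\alpha\|)$.

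The trace of Eq. (8) gives $d\,\mathrm{Tr}E_j/d\tau\le\gamma\,\mathrm{Tr}E_{j-1}$, so that

$$\mathrm{Tr}\,E_j(\tau)\le W(\gamma\tau)^j/j! . \tag{9}$$

Since $\|\rho_0\|=1/GW$, this proves Eq. (3).

### B. Limit on the yield

To obtain the exact constant, we sharpen Eq. (9). Let $\Phi_0(y)=y$. For $j\ge1$, define $\Phi_j$ on $[0,1)$ by

$$\Phi_j\big(F_j(\Lambda)\big)=\Lambda^j/j!,\qquad\text{so that}\qquad\Phi_j'\big(F_j(\Lambda)\big)=e^{\Lambda}. \tag{10}$$

Each $\Phi_j$ is convex and continuously differentiable, and vanishes at zero. For all $y$ and $z$ in the respective domains,

$$\Phi_j'(y)\,(z-y)\le\Phi_{j-1}(z). \tag{11}$$

For $j=1$ this reads $(z-y)/(1-y)\le z$, which holds because $z\le1$. For $j\ge2$, put $y=F_j(\Lambda)$. The convex function $\Phi_{j-1}$ lies above its tangent at $F_{j-1}(\Lambda)$:

$$\Phi_{j-1}(z)\ge\frac{\Lambda^{j-1}}{(j-1)!}+e^\Lambda\big[z-F_{j-1}(\Lambda)\big]=e^\Lambda\big[z-F_j(\Lambda)\big].$$

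The equality uses $F_{j-1}(\Lambda)-F_j(\Lambda)=e^{-\Lambda}\Lambda^{j-1}/(j-1)!$. This proves Eq. (11).

The operators $E_j$ are of trace class by Eq. (9). At a given $\tau$, choose complete eigenbases $E_j|i\rangle=y_i|i\rangle$ and $E_{j-1}|l\rangle=z_l|l\rangle$. Set $\Theta_{li}=\sum_\alpha|\langle l|L_\alpha|i\rangle|^2$, so that $\sum_i\Theta_{li}\le\gamma$. Equations (8) and (11) give

$$\begin{aligned}\frac{d}{d\tau}\mathrm{Tr}\,\Phi_j(E_j)&=\mathrm{Tr}\Big[\Phi_j'(E_j)\frac{dE_j}{d\tau}\Big]=\sum_{i,l}\Theta_{li}\,\Phi_j'(y_i)(z_l-y_i)\\&\le\sum_{i,l}\Theta_{li}\,\Phi_{j-1}(z_l)\le\gamma\,\mathrm{Tr}\,\Phi_{j-1}(E_{j-1}).\end{aligned} \tag{12}$$

Starting from $\mathrm{Tr}\,E_0\le W$ and integrating $s$ times, we find

$$\mathrm{Tr}\,\Phi_s\big(E_s(t)\big)\le W(\gamma t)^s/s! . \tag{13}$$

Now let $\rho_i$ be the eigenvalues of the initial state, and let $x_i$ be the diagonal elements of $E_s(t)$ in its eigenbasis. The yield with $s$ emissions is $\sum_i\rho_ix_i$. By convexity, $\sum_i\Phi_s(x_i)$ also obeys the bound (13).

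Put $\Lambda_i=\max\{0,\ln(\rho_i/\mu)\}$, with $\mu>0$ fixed by $\sum_i\Lambda_i^s=W(\gamma t)^s$. By Eq. (10), the concave function $\rho_ix-\mu\Phi_s(x)$ is largest at $x=F_s(\Lambda_i)$. Summing over $i$ gives

$$\sum_i\rho_ix_i\le\sum_i\rho_iF_s(\Lambda_i)+\mu\sum_i\Big[\Phi_s(x_i)-\frac{\Lambda_i^s}{s!}\Big]\le\sum_i\rho_iF_s(\Lambda_i). \tag{14}$$

This holds for every initial state, trapped or free. For $s=1$, the allocation $\Lambda_i$ is the one found by Koopman in the classical theory of search [20].

For the thermal state (4), $\Lambda_i$ becomes $\Lambda(p)=\max\{0,\xi-p^2/\sigma^2\}$. The condition on $\mu$ reads

$$(\Gamma t)^s=b^{-d}\!\int\Lambda(p)^s\,d^dp=G\int_0^\xi\frac{(\xi-v)^s\,v^{d/2-1}}{(d/2-1)!}\,dv=\frac{G\,s!\,\xi^{s+d/2}}{(s+d/2)!}. \tag{15}$$

The right side of Eq. (14) becomes

$$\int_0^\xi\frac{v^{d/2-1}e^{-v}}{(d/2-1)!}\,F_s(\xi-v)\,dv=F_{s+d/2}(\xi), \tag{16}$$

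because the shape parameters of independent gamma variables add. This completes the proof of Result 1.

## VI. Population Dynamics

We now prove Result 2. We first construct the required operations, then the timetable, and finally evaluate the yield and the errors.

### A. Operations available with strong pulses

Call a unitary *available* if, on any finite set of vectors, it can be approximated arbitrarily well by pulse sequences of arbitrarily short duration. Products of available unitaries are available, and so are unitary strong limits. Decay during such a sequence vanishes with its duration.

Let $P$ be the momentum operator and $\sigma_z=|g\rangle\langle g|-|u\rangle\langle u|$. For a bounded complex function $Z$, a momentum $Q$ and $a\in\{g,e\}$, define

$$U_a(Z,Q)=\exp\!\Big[-i\Big(e^{iQ\cdot x/\hbar}Z(P)\,|a\rangle\langle u|+\text{h.c.}\Big)\Big]. \tag{17}$$

All these unitaries are available, as the following four steps show.

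(i) A short Raman pulse gives $U_g(z,\hbar q)$ for any constant $z$. Two $\pi$-pulses give $U_g(\pi/2,\hbar q)\,U_g(-\pi/2,0)=e^{iq\cdot x\sigma_z}$. Repetition gives $B(Q)=e^{iQ\cdot x\sigma_z/\hbar}$ for every $Q$. Conjugating single pulses with $B$ gives $U_g(z,Q)$ for every $Q$.

(ii) Free flight for a time $\tau$ between two opposite kicks gives

$$B(Q)^\dagger e^{-i\tau P^2/2M\hbar}B(Q)=e^{-i\tau P^2/2M\hbar}\;e^{-i\tau Q\cdot P\sigma_z/M\hbar}\;e^{-i\tau Q^2\sigma_z^2/2M\hbar}. \tag{18}$$

Take $Q$ along an axis and let it grow with $y=\tau Q/M$ fixed, so that $\tau\to0$. The last phase is proportional to the lattice index of $Q$. It therefore tends to zero modulo $2\pi$ along a subsequence. Hence $e^{-iy\cdot P\sigma_z/\hbar}$ is available, and products give all $y$. Large displacements are used in the same way in Refs. [9,21].

(iii) Conjugating $U_g(z,Q)$ with this operator replaces $z$ by $z\,e^{-iy\cdot(2P+Q)/\hbar}$. The Lie–Trotter formula for bounded generators then gives $U_g(Z,Q)$ for every trigonometric polynomial $Z$. Any bounded function on the momentum lattice is a pointwise limit of uniformly bounded trigonometric polynomials: restrict it to a growing cube and continue it periodically. The generators converge strongly, and so do their exponentials.

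(iv) Conjugation with a $\pi$-pulse of wavevector $k_L$ on $|g\rangle\to|e\rangle$ turns $U_g(Z,Q)$ into $U_e(-iZ,Q+\hbar k_L)$.

We need two consequences.

*Operations on cells.* Let $Z$ be a multiple of the indicator function of cell $n$, and let $Q=(n'-n)b$. Then $U_a$ rotates between $|u,n\rangle$ and $|a,n'\rangle$ and leaves $\bar p$ alone. These rotations connect all the labels, so they generate the special unitary group on any finite set of them that includes a label of $|u\rangle$. An empty label of $|u\rangle$ absorbs the determinant. Thus any unitary on finitely many labels $|g,n\rangle$ and $|e,n\rangle$ is available. This includes mapping cells onto registers and exchanging registers.

*Removal of free flight.* The product $U_a(\frac\pi2e^{i\chi},0)\,U_a(-\frac\pi2,0)$ multiplies $|a\rangle$ by $e^{i\chi(P)}$, and gives the opposite phase to the empty state $|u\rangle$. We apply it to $|g\rangle$ and $|e\rangle$ after each short interval $\tau'$, with $\chi=\tau'P^2/2M\hbar$. Free flight then survives only as a phase in $L_\kappa$, of size at most $\tau'|(P-\hbar\kappa)^2-P^2|/2M\hbar$. The excited molecules will have bounded momenta, so for $\tau'\to0$ only the decay remains.

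### B. Timetable

Divide the time into $R=\lfloor\Gamma t/\varphi\rfloor-1$ cycles of length $\varphi/\Gamma$, where $\varphi$ is small. The remaining time is reserved for the pulses.

Sort the cells inside the ball $p^2\le\xi\sigma^2$ by their distance from the origin. Divide them into $A$ consecutive groups of $n_c$ cells each, discarding fewer than $A$ cells. Fix a small $\epsilon'>0$. For group $a$, let $\Lambda_a$ be $(1-\epsilon')$ times the minimum of $\Lambda(p)$ on the group.

A molecule of group $a$ is allowed $\ell_a=\lfloor\Lambda_a/\varphi\rfloor$ attempts to emit its $s$ photons. Groups with $\ell_a<s$ are discarded. All $\ell_a$ are at most $\ell=\lfloor\xi/\varphi\rfloor$.

A *history* $(a;m_1,\dots,m_i)$ lists the attempts at which the first $i$ emissions occurred. It satisfies $0=m_0<m_1<\dots<m_i\le\ell_a-s+i$. The number of complete histories, those with $i=s$, is

$$V=\sum_a\binom{\ell_a}{s}.$$

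We number them lexicographically by $\iota=1,\dots,V$.

An *address* is a list of integers $(r_1,\dots,r_s)$ such that $r_1\ge0$, $r_{i+1}\ge r_i+\ell$, $r_s$ is a multiple of $V$, and $r_s+V\le R$. For large $r_s$ there are $[1+o(1)]\,r_s^{s-1}/(s-1)!$ choices of the other entries. Summing over $r_s$, the number of addresses is

$$[1+o(1)]\,\frac{R^s}{s!\,V}. \tag{19}$$

The limit here is $G\to\infty$ with $A$, $\varphi$ and $\epsilon'$ fixed. Then $R\to\infty$, while $\ell$ and $V$ stay bounded. On the other hand, Eq. (15) gives

$$n_cV\varphi^s\le n_c\sum_a\frac{\Lambda_a^s}{s!}\le(1-\epsilon')^s\,\frac{(\Gamma t)^s}{s!}. \tag{20}$$

Since $R\varphi/\Gamma t\to1$, there are at least $n_c$ addresses for large $G$. We give the cells within each group distinct addresses.

We provide one register for each label

$$(a;m_1,\dots,m_i\,|\,r_{i+1},\dots,r_s),\qquad0\le i<s,$$

and one *final register*. At the start, the cell of group $a$ with address $(r_1,\dots,r_s)$ is mapped onto the register $(a\,|\,r_1,\dots,r_s)$. At the end, the final register is mapped onto the target.

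A register with $i$ emissions in its history makes the attempts $m=m_i+1,\dots,\ell_a-s+i+1$, as follows.

- If $i+1<s$, attempt $m$ takes place in cycle $r_{i+1}+m$. Its *receiver* is the register $(a;m_1,\dots,m_i,m\,|\,r_{i+2},\dots,r_s)$.
- If $i+1=s$, it takes place in cycle $r_s+\iota(a;m_1,\dots,m_{s-1},m)$. Its receiver is the final register.

*Step 1 of a cycle:* For each attempt that is due, exchange the state $|g\rangle$ of the register with the state $|e\rangle$ of its receiver.

*Step 2 of a cycle:* Wait for the time $\varphi/\Gamma$, with free flight removed.

*Step 3 of a cycle:* Repeat the exchanges of step 1.

No conflicts arise, for three reasons.

1. Each register makes its attempts in distinct cycles, in the order of $m$.
2. A receiver and a cycle number determine the sending register. For an intermediate receiver, the only missing entry $r_{i+1}$ is the cycle number minus $m$. For the final register, the cycle number determines both $r_s$ and $\iota$.
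3. A register receives only in cycles up to $r_i+\ell\le r_{i+1}$, and it sends only in later cycles. The final register never sends.

The exchanges in a cycle therefore act on disjoint pairs, and $|e\rangle$ is empty after each cycle.

### C. Yield and errors

First replace each recoil by the ideal map of Eq. (6). An attempt then has two outcomes. With probability $1-e^{-\varphi}$, the molecule emits and arrives in $|g\rangle$ of the receiver. Otherwise step 3 returns it to its own register. Neither probability depends on $\bar p$ or on earlier recoils.

No molecule emits more than $s$ photons, and states outside the registers are never excited. A molecule of group $a$ reaches the final register with probability

$$\sum_{j=s}^{\ell_a}\binom{\ell_a}{j}(1-e^{-\varphi})^j\,e^{-\varphi(\ell_a-j)}. \tag{21}$$

For $\varphi\to0$ this tends to the Poisson tail $F_s(\Lambda_a)$, uniformly for $0\le\Lambda_a\le\xi$.

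For large $G$, the groups become $A$ spherical shells of equal volume. The thermal average of Eq. (21) is then a Riemann sum. For large $A$ and small $\varphi$ and $\epsilon'$, it approaches the integral (16). We choose these three parameters, and then $G$, so that the yield exceeds $\eta_s-\epsilon/2$.

It remains to restore the true dynamics. Describe step 2 as an isometry into the space of the molecule and a record of the emitted $\kappa$. On the registers, the true and ideal isometries differ by at most $\delta$, by Eq. (6). The ideal evolution never leaves the registers. After $R$ cycles the states therefore differ by at most $R\delta$ in norm, and any probability by at most $2R\delta$.

We choose the comb width $w$ so that $2R\delta<\epsilon/4$. This is the only place where $b/\hbar k$ enters. We next choose $\tau'$, and finally the pulses approximating the finitely many operations, so that the remaining error is below $\epsilon/4$. This completes the proof of Result 2.

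## VII. Entropies

The initial state has the entropy $k_B[\ln(GW)+d/2]$. The cooled molecules occupy $W$ states of a single internal level, so their entropy is at most $k_B\ln W$. By Eq. (2), the difference is at least

$$k_B\left[s\ln(\Gamma t)+\frac d2-\ln\frac{s!\,\xi^{s+d/2}}{(s+d/2)!}\right]. \tag{22}$$

At any fixed yield, however close to one, the reduction per photon thus grows as $k_B\ln(\Gamma t)$. For the last line of the table it is $7.3\,k_B$, or about ten bits. None of this entropy is left in the internal states of the cooled molecules.

This is consistent with the limit of one bit per reset of a two-level system [10]. Our process has many cycles, and a given molecule emits in only $s$ of them. The information lies in which cycles these are, as in pulse-position coding for optical communication [22].

## VIII. Results and Discussions

*Open transitions.* Suppose that a decay returns to $|g\rangle$ with probability $\beta$, and otherwise ends in states which are not addressed again. The first term of Eq. (8) acquires a factor $\beta$, so $E_j$ acquires $\beta^j$. In Section VI, each successful history acquires $\beta^s$. The optimal yield at large compression is therefore $\beta^s\eta_s$. For $\beta=0.9$ and $s=3$ the factor is 0.73.

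*Passive accumulation.* In Ref. [3], the single emission populates many states, which are then left alone and all count as cooled. Let $\Gamma_j$ be the partial decay rates, and let $W$ be the number of momentum states in the cell. The middle expression in the second line of Eq. (12) is then $\sum_j\Gamma_jW=\Gamma W$. The limit $\eta_1$ therefore holds for any branching ratios.

For $b\gg\hbar k$ this limit is attained without combs and without addressing the accumulation states. One uses cells of side $b-2\hbar k$ as registers, with the central cell as the final one. The recoil then cannot carry a molecule out of the target.

*The recoil limit.* With passive accumulation, the final momentum distribution is a convolution with the recoil distribution. Its variance cannot fall below that of the recoil, however narrow the velocity selection. The process of Section VI avoids this because it acts on the molecule after the emission, when the comb is undone. The recoil momentum then drops out of the optimum entirely.

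Dark-state cooling with an excitation rate proportional to $|p|^\alpha$ gives $b\propto t^{-1/\alpha}$, and it collects the whole gas for $\alpha>d$ [11]. With strong pulses, one emission already gives $b\propto t^{-1/d}$, and $s$ emissions give $t^{-s/d}$.

*Range of validity.* Result 1 holds at every laser intensity. Further decaying levels or a cavity enter through $\gamma$, and further target levels through $W$. Collisions and feedback are outside the model.

Result 2 is a statement about the limit of strong pulses, the setting also used in Refs. [13,14]. We have proved convergence, but have not bounded the intensity or the number of pulses needed for a given accuracy. In a real molecule, neighboring levels and Raman scattering restrict both. The times in Section IV A are therefore limits, not predictions for an apparatus. Our finite-pulse estimate, Eq. (7), covers one dimension and ends at the recoil width. The optimum at a prescribed maximum Rabi frequency remains open.

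## IX. Conclusions

We have found the optimal yield for laser cooling of a thermal gas with a fixed number of spontaneous emissions. It is given by Eq. (2), cannot be exceeded by any choice of fields, and is attained at large compression by strong plane-wave pulses. Cooling by a single emission thereby extends to three dimensions and below the recoil limit, at the best possible rate. With $s$ emissions, the required time grows only as the $s$-th root of the compression. For the parameters of the original proposal, the one-dimensional limit lies two orders of magnitude below its cooling time. We estimate that one of these orders can be gained with its own pulse durations.
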